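\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\newcommand{\pres}[3]{\textnormal{#1} \langle #2 \mid #3 \rangle}
\newcommand{\trev}{\textnormal{rev}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\tos}{\xrightarrow{\ast}}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\AFL}{AFL}
\DeclareMathOperator{\WP}{WP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A Short Proof for Special Monoids]
{A Short Proof of Nyberg-Brodda's Theorem on Special Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nyberg-Brodda proved that the word problem of a finitely presented special
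monoid lies in a given reversal-closed super-$\AFL$ exactly when that of its
group of units does. We give a short, self-contained proof. It takes place in
the free product of the group of units with a free monoid, where finitely many
non-overlapping rewriting rules account for all equalities between words. The
proof works with any finite special presentation, assumes none of the structure
theory of special monoids, and does not need closure under reversal.
\end{abstract}

\maketitle

\noindent A monoid defined by relations of the form $w=1$ is said to be
\textit{special}. It has been understood since the 1960s that such a monoid $M$
is governed by its group of units $U(M)$. Adian \cite{Adian} and Makanin
\cite{Makanin} reduced the word problem of a finitely presented special monoid
to that of its group of units. Their theory was later recast in terms of string
rewriting by Otto \& Zhang \cite{OttoZhang} and Zhang \cite{Zhang}.

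The word problem can also be regarded as a formal language. For groups, the
central result is the theorem of Muller \& Schupp \cite{MullerSchupp},
completed by Dunwoody \cite{Dunwoody}, which identifies the finitely generated
groups with context-free word problem as the virtually free ones. Duncan \&
Gilman \cite{DuncanGilman} studied a corresponding language for monoids, and
asked when it is context-free. Nyberg-Brodda \cite{NB} settled this for
finitely presented special monoids, by proving an Adian--Makanin reduction for
every reversal-closed super-$\AFL$ in the sense of Greibach \cite{Greibach}.
The purpose of this article is to give a simple proof of his theorem, in the
following form, which has no hypothesis on reversal.

\begin{maintheorem}
For every super-$\AFL$ $\cc$ and every finitely presented special monoid $M$,
the word problem of $M$ lies in $\cc$ if and only if the word problem of $U(M)$
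lies in $\cc$.
\end{maintheorem}

The only earlier proof known to us is that of \cite{NB}, which also appears in
\cite{Thesis}. Its main obstacle is that the minimal invertible factors of the
defining words, the \textit{pieces}, may contain other pieces. This is overcome
by changing the presentation repeatedly, using a lemma of Makanin, until every
product of pieces properly inside a piece is a single letter. The invertible
words are then described by an induction on the depth of insertions in Zhang's
rewriting system, and the Otto--Zhang normal form is used to pass to arbitrary
words.

We avoid these steps by allowing the \textit{elements} of $U(M)$ to stand
between the letters of a word. An invertible factor can then be replaced by its
value, innermost factors first, so that we only ever meet invertible factors
with no other inside them. We call these \textit{atoms}. Atoms neither overlap
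nor nest, so any set of them gives a confluent rewriting system. We keep just
the finitely many atoms met in reducing the defining words to $1$. Read
backwards, the resulting rules generate the word problem of $M$ from that of
$U(M)$ by a single nested iterated substitution.

Several ingredients are borrowed. The overlap argument (Lemma~\ref{Lem:units})
goes back to Adian and Makanin, and atoms are modelled on their pieces. Its use
to prove confluence is Zhang's \cite{Zhang}; see also Bergman \cite{Bergman}
for normal forms obtained from overlap-free sets of words.
Proposition~\ref{Prop:normal} is a counterpart of the normal forms in
\cite{OttoZhang,Zhang}, and the finite generation of $U(M)$, which we reprove,
is due to Makanin. In the last step we follow \cite{NB} in growing the word
problem outwards from its central marker, with a second copy of the alphabet on
the right; cf.\ also Book, Jantzen \& Wrathall \cite{BJW}. What we contribute
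is the finite system of atoms in \S\ref{Sec:Invertible}, and the observation
that inversion in $U(M)$ does the work of reversal.

\section{Introduction}\label{Sec:Intro}

\noindent In this section we fix our terminology and recall two standard
lemmas.

\subsection{Basic notation}

The free monoid on an alphabet $A$ is written $A^\ast$. We write $\varepsilon$
for the empty word, $u \equiv v$ for equality of words, and $w^\trev$ for the
word $w$ read backwards. If a monoid $N$ is generated by a finite set $A$, then
$u =_N v$ means that $u, v \in A^\ast$ represent the same element of $N$. The
\textit{word problem} of $N$ is the language
\[
\WP_A^N = \{ u \# v^\trev \mid u, v \in A^\ast,\ u =_N v \},
\]
where $\#$ is a new symbol. We use Newman's lemma \cite{Newman} in the
following form. Let $\to$ be a relation with no infinite chains, and let $\tos$
be its reflexive and transitive closure. If any two one-step descendants of an
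element have a common descendant, then every element has exactly one
irreducible descendant.

\subsection{Substitutions and super-$\AFL$s}

As in \cite{NB}, an $\AFL$ is a class of languages closed under (possibly
erasing) homomorphisms, inverse homomorphisms, intersections with regular
languages, unions, products and the Kleene star. As soon as it contains a
non-empty language, it contains all regular languages.

A \textit{substitution} $\sigma$ on a finite alphabet $B$ assigns a language
$\sigma(b) \subseteq B^\ast$ to each $b \in B$. It extends to words
multiplicatively, with $\sigma(\varepsilon) = \{\varepsilon\}$, and to
languages by taking unions. Put
$\sigma^\infty(L) = \bigcup_{n \geq 0} \sigma^n(L)$. We call $\sigma$
\textit{nested} if $b \in \sigma(b)$ for all $b \in B$. In that case any letter
may be left unchanged at any step, so
$\sigma^\infty(uv) = \sigma^\infty(u)\sigma^\infty(v)$. An $\AFL$ $\cc$ is a
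\textit{super-$\AFL$} if $\sigma^\infty(L) \in \cc$ whenever $L \in \cc$, the
substitution $\sigma$ is nested, and every $\sigma(b)$ lies in $\cc$.

\begin{lemma}\label{Lem:generators}
Let $\cc$ be an $\AFL$, and suppose $\WP_A^N \in \cc$. Let
$\theta \colon B^\ast \to N$ be a homomorphism, with $B$ finite. Then $\cc$
contains
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item the language
$\{ u \# v^\trev \mid u, v \in B^\ast,\ \theta(u) = \theta(v) \}$;
\item the language $\theta^{-1}(m)$, for every $m \in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Renaming a letter if necessary, we assume $\# \notin B$. Let $B'$ be a disjoint
copy of $B$, and for $b \in B$ let $u_b \in A^\ast$ represent $\theta(b)$.
Define a homomorphism $h$ by $h(b) = u_b$, $h(b') = u_b^\trev$ and
$h(\#) = \#$. Removing the primes from
$h^{-1}(\WP_A^N) \cap B^\ast \# (B')^\ast$ gives (1). For (2), apply (1) with
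an extra letter $c$ such that $\theta(c) = m$, intersect with $B^\ast \# c$,
and erase $\#$ and $c$.
\end{proof}

By (1), having word problem in $\cc$ does not depend on the finite generating
set, and is inherited by finitely generated submonoids.

\subsection{Special monoids}

For the rest of the article, we fix
\[
M = \pres{Mon}{A}{w_1 = 1, \dots, w_k = 1}
\]
with $A$ finite, and write $G = U(M)$ for its group of units, i.e.\ of elements
with a two-sided inverse.

\begin{lemma}\label{Lem:units}
Let $x, y, z \in M$. If $xy \in G$ and $yz \in G$, then $y \in G$.
\end{lemma}

\begin{proof}
The element $y$ has the left inverse $(xy)^{-1}x$ and the right inverse
$z(yz)^{-1}$.
\end{proof}

\section{Invertible elements}\label{Sec:Invertible}

\noindent Let $F$ be the monoid free product of $A^\ast$ and $G$. Each
$f \in F$ has a unique expression
\begin{equation}\label{Eq:f}
f = g_0 a_1 g_1 \cdots a_n g_n \qquad (n \geq 0,\ a_i \in A,\ g_i \in G).
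\end{equation}
Two such expressions are multiplied by concatenating them and multiplying the
two elements of $G$ which become adjacent. We call $n$ the \textit{length} of
$f$, and the $g_i$ its \textit{coefficients}. Coefficients equal to $1$ are
allowed and need not be written, so both $A^\ast$ and $G$ are submonoids of
$F$. Let $\pi \colon F \to M$ be the homomorphism which is the natural map on
$A^\ast$ and the inclusion on $G$. As is customary for words, we call $f$
\textit{invertible} if $\pi(f) \in G$.

\subsection{Atoms}

The \textit{segments} of the element \eqref{Eq:f} are
\[
f[i,j] = a_i g_i a_{i+1} \cdots g_{j-1} a_j \qquad (1 \leq i \leq j \leq n).
\]
If $n \geq 1$, then $f = g_0 \, f[1,n] \, g_n$, so $f$ is invertible if and
only if $f[1,n]$ is. An \textit{atom} is an invertible element
$p = a_1 g_1 \cdots g_{n-1} a_n$, with $n \geq 1$, which has no invertible
segment of length less than $n$. An \textit{occurrence} of $p$ in $f$ is an
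interval $[i,j]$ with $f[i,j] = p$. As the two outer coefficients of $p$ are
trivial, occurrences correspond bijectively to factorisations $f = ypz$ in $F$.

\begin{lemma}\label{Lem:overlap}
Suppose that $f[i,j]$ is an atom, that $f[\ell,m]$ is invertible, and that the
intervals $[i,j]$ and $[\ell,m]$ meet. Then $[i,j] \subseteq [\ell,m]$. In
particular, distinct occurrences of atoms in $f$ are disjoint.
\end{lemma}

\begin{proof}
Suppose not. By the definition of an atom, $[\ell,m]$ is not a proper
subinterval of $[i,j]$. Hence either $i < \ell \leq j < m$ or
$\ell < i \leq m < j$. In the first case $f[\ell,j]$ is a right factor of
$f[i,j]$ and a left factor of $f[\ell,m]$, so it is invertible by
Lemma~\ref{Lem:units}. In the second case $f[i,m]$ is invertible for the same
reason. Either way, the atom $f[i,j]$ has a shorter invertible segment, which
is impossible.
\end{proof}

\subsection{A finite rewriting system}

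To \textit{contract} an occurrence of an atom $p$ is to replace $ypz$ by
$y\,\pi(p)\,z$. This decreases the length and preserves the image under $\pi$.
An invertible element of positive length contains an atom, namely any shortest
invertible segment. By induction on length, every invertible $f$ can therefore
be taken by contractions to an element of length zero, which must be $\pi(f)$.

In particular, each of $w_1, \dots, w_k$ can be taken to $1$ by contractions.
Fix one way of doing so for each, and let $P$ be the set of atoms used. Then
$P$ is \textit{finite}. From now on, $\to$ denotes contraction of an atom
belonging to $P$, and \textit{irreducible} refers to this relation. By
construction, $y w_i z \tos yz$ for all $y, z \in F$ and $1 \leq i \leq k$.

\begin{example}\label{Ex:atoms}
Take $M = \pres{Mon}{a,b}{abaabbab = 1}$, which is used in \cite{NB} to
illustrate the change of presentation. The word $ab$ is a prefix and a suffix
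of the defining word, so it represents a unit $g$. Neither $a$ nor $b$ is
invertible, since neither is invertible in the bicyclic quotient
$\pres{Mon}{a,b}{ab=1}$. Thus $ab$ is an atom, and contracting its three
occurrences in the defining word leaves $g \cdot agb \cdot g$. Here $agb$ is an
atom, and contracting it leaves $1$. So we may take $P = \{ ab, agb \}$.
\end{example}

\begin{proposition}\label{Prop:normal}
For every $f \in F$ there is a unique irreducible $\hat{f}$ with
$f \tos \hat{f}$. Moreover, for all $u, v \in A^\ast$:
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $u =_M v$ if and only if $\hat{u} = \hat{v}$;
\item if $u$ is invertible, then $\hat{u} = \pi(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Contractions decrease length. Two distinct occurrences in $f$ of atoms
$p, q \in P$ are disjoint by Lemma~\ref{Lem:overlap}, say $f = ypzqt$.
Whichever is contracted first, contracting the other gives
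$y\,\pi(p)\,z\,\pi(q)\,t$. The first assertion now follows from Newman's lemma.

(1) Since $y w_i z \tos yz$, inserting or deleting a defining word in $u$ does
not change $\hat{u}$. Hence $u =_M v$ implies $\hat{u} = \hat{v}$. The converse
holds because $\pi(\hat{f}) = \pi(f)$ for all $f$.

(2) Let $v \in A^\ast$ represent $\pi(u)^{-1}$, and put $f = \hat{u}\hat{v}$.
Then $uv \tos f$, while $uv \tos 1$ by (1), so $f \tos 1$. Suppose that $f$ has
positive length. Then some $p \in P$ occurs in $f$. The positions of $f$ fall
into two intervals, coming from $\hat{u}$ and from $\hat{v}$, and each of
these, if non-empty, carries an invertible segment. The occurrence of $p$ meets
one of the two intervals, and so lies inside it by Lemma~\ref{Lem:overlap}.
Thus $p$ occurs in $\hat{u}$ or in $\hat{v}$, contrary to irreducibility. Hence
$f$, and so also $\hat{u}$, has length zero. Therefore
$\hat{u} = \pi(\hat{u}) = \pi(u)$.
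\end{proof}

\subsection{Representatives of elements}

We now return to words over a finite alphabet. Let $X$ consist of one new
letter $x_g$ for each $g \in G$ which is a coefficient of an atom in $P$ or
belongs to $\pi(P)$. This is a finite set. Let $W \mapsto \ov{W}$ be the
homomorphism $(A \cup X)^\ast \to F$ given by $a \mapsto a$ and
$x_g \mapsto g$. Each atom $p = a_1 g_1 \cdots g_{n-1} a_n$ in $P$ is spelled
by the word
\[
\tilde{p} \equiv a_1 x_{g_1} \cdots x_{g_{n-1}} a_n,
\]
in which trivial inner coefficients are spelled too. In Example~\ref{Ex:atoms}
these words are $a x_1 b$ and $a x_g b$. Define a nested substitution $\sigma$
on $A \cup X$ by $\sigma(a) = \{a\}$ for $a \in A$, and
\begin{equation}\label{Eq:sigma}
\sigma(x_g) = \{ S \in X^\ast \mid \ov{S} = g \} \cup
\{ \tilde{p} \mid p \in P,\ \pi(p) = g \}.
\end{equation}
For words over $A \cup X$, write $V =_M W$ if $\pi(\ov{V}) = \pi(\ov{W})$. By
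\eqref{Eq:sigma}, every word in $\sigma(W)$ is equal to $W$ in $M$. The next
lemma says that $\sigma$ undoes contractions.

\begin{lemma}\label{Lem:undo}
Let $u \in A^\ast$ and $u \tos f$. Then $u \in \sigma^\infty(W)$ for some
$W \in (A \cup X)^\ast$ with $\ov{W} = f$.
\end{lemma}

\begin{proof}
We use induction on the number of contractions, beginning with $W \equiv u$.
Suppose that $W$ has been found for $f$, and that $f \to f_1$ by contracting
$f[i,j] = p \in P$. Write $W \equiv S_0 a_1 S_1 \cdots a_n S_n$, with
$a_r \in A$ and $S_r \in X^\ast$. By the uniqueness of \eqref{Eq:f}, the
coefficients of $f$ are $\ov{S_0}, \dots, \ov{S_n}$. Hence
\[
a_i S_i a_{i+1} \cdots S_{j-1} a_j \in \sigma(\tilde{p})
\subseteq \sigma^2(x_{\pi(p)}).
\]
Let $W_1$ be obtained from $W$ by replacing this subword with the letter
$x_{\pi(p)}$. Then $\ov{W_1} = f_1$ and $W \in \sigma^2(W_1)$, so
$u \in \sigma^\infty(W_1)$.
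\end{proof}

\begin{corollary}\label{Cor:fg}
The group $G$ is finitely generated as a monoid.
\end{corollary}

\begin{proof}
Let $u \in A^\ast$ represent $g \in G$. Then $u \tos g$ by
Proposition~\ref{Prop:normal}(2), so $g = \ov{W}$ for some
$W \in (A \cup X)^\ast$ by Lemma~\ref{Lem:undo}. As $g$ has length zero,
$W \in X^\ast$.
\end{proof}

\section{The word problem}\label{Sec:WP}

\noindent It remains to apply $\sigma$ to the left of the marker $\#$, and its
mirror image to the right.

\begin{maintheorem}
For every super-$\AFL$ $\cc$ and every finitely presented special monoid $M$,
the word problem of $M$ lies in $\cc$ if and only if the word problem of $U(M)$
lies in $\cc$.
\end{maintheorem}

\begin{proof}
$(\implies)$ This follows from Corollary~\ref{Cor:fg} and
Lemma~\ref{Lem:generators}(1).

$(\impliedby)$ Let $X'$ be a disjoint copy of $X$. For
$W \in (A \cup X)^\ast$, let $W'$ be the word $W^\trev$ with every letter from
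$X$ primed. Thus $(VW)' \equiv W'V'$, and $v' \equiv v^\trev$ for
$v \in A^\ast$. Extend $\sigma$ to a nested substitution on
$A \cup X \cup X' \cup \{\#\}$ by setting $\sigma(x_g') = \sigma(x_g)'$ and
\[
\sigma(\#) = \{ S \# T' \mid S, T \in X^\ast,\ \ov{S} = \ov{T} \} \cup
\{ a \# a \mid a \in A \}.
\]
Then $\sigma(W') = \sigma(W)'$ for all $W \in (A \cup X)^\ast$.

Define a homomorphism $\theta \colon (X \cup X' \cup \{\#\})^\ast \to G$ by
$x_g \mapsto g$, $x_g' \mapsto g^{-1}$ and $\# \mapsto 1$. For $T \in X^\ast$
we have $\theta(T) = \ov{T}$ and $\theta(T') = \ov{T}{}^{-1}$. Hence
$\sigma(x_g)$, $\sigma(x_g')$ and $\sigma(\#)$ are obtained by adding finitely
many words to
\[
\theta^{-1}(g) \cap X^\ast, \qquad
\theta^{-1}(g^{-1}) \cap (X')^\ast, \qquad
\theta^{-1}(1) \cap X^\ast \# (X')^\ast,
\]
respectively. Since $G$ has word problem in $\cc$, they all lie in $\cc$ by
Lemma~\ref{Lem:generators}(2). As $\cc$ is a super-$\AFL$, we conclude that
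$\sigma^\infty(\#) \in \cc$. It therefore suffices to prove that
\[
\WP_A^M = \sigma^\infty(\#) \cap A^\ast \# A^\ast.
\]

$(\supseteq)$ Let $L$ be the set of words $V \# W'$ with
$V, W \in (A \cup X)^\ast$ and $V =_M W$. It contains $\sigma(\#)$, and in
particular $\#$. If $V \# W' \in L$, then each word in $\sigma(V \# W')$ has
the form
\[
V_1 (Y \# Z') W_1' \equiv (V_1 Y) \# (W_1 Z)',
\]
where $V_1 =_M V =_M W =_M W_1$ and $Y =_M Z$, and so belongs to $L$. Thus
$\sigma^\infty(\#) \subseteq L$, and $L \cap A^\ast \# A^\ast = \WP_A^M$.

$(\subseteq)$ Let $u, v \in A^\ast$ with $u =_M v$. By
Proposition~\ref{Prop:normal}(1) and Lemma~\ref{Lem:undo}, there are
$V, W \in (A \cup X)^\ast$ with $u \in \sigma^\infty(V)$,
$v \in \sigma^\infty(W)$ and $\ov{V} = \hat{u} = \hat{v} = \ov{W}$. By the
uniqueness of \eqref{Eq:f},
\[
V \equiv S_0 a_1 S_1 \cdots a_n S_n \quad \text{and} \quad
W \equiv T_0 a_1 T_1 \cdots a_n T_n,
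\]
where $a_i \in A$, $S_i, T_i \in X^\ast$ and $\ov{S_i} = \ov{T_i}$ for all $i$.
Starting from $\#$, substitute for the marker, in turn, the words
\[
S_0 \# T_0', \quad a_1 \# a_1, \quad S_1 \# T_1', \quad \dots, \quad
a_n \# a_n, \quad S_n \# T_n'.
\]
This shows that $V \# W' \in \sigma^\infty(\#)$. Since
$u \in \sigma^\infty(V)$ and $v^\trev \equiv v' \in \sigma^\infty(W')$, it
follows that $u \# v^\trev \in \sigma^\infty(\#)$.
\end{proof}

The context-free languages form a super-$\AFL$ \cite{Kral,Greibach}, and for a
finitely generated group the language $\WP$ is context-free precisely when the
group is virtually free \cite{MullerSchupp,Dunwoody,DuncanGilman}. We thus
recover Nyberg-Brodda's extension of the Muller--Schupp theorem.

\begin{corollary}[\cite{NB}]
The finitely presented special monoids with context-free word problem are
precisely those with virtually free group of units.
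\end{corollary}

\begin{remark}
The finiteness of the set of defining relations was used only once, to ensure
that $P$ is finite. It cannot be omitted: there is a finitely generated special
monoid with trivial group of units whose word problem is not context-free
\cite{NB}.
\end{remark}

\end{document}
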